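\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\PP}{\mathbb P}\newcommand{\ZZ}{\mathbb Z}\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}\newcommand{\HH}{\mathbb H}\newcommand{\OO}{\mathcal O}
\newcommand{\BB}{\mathcal B}\newcommand{\hW}{\widehat W}
\DeclareMathOperator{\Pic}{Pic}\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\RHom}{RHom}
\newcommand{\sect}[1]{\bigskip\begin{center}{\large\bf #1}\end{center}}
\newcommand{\pt}[1]{\par\medskip{\bf #1}\ }
\newcommand{\pf}{\par\smallskip{\sc Proof}.\ }
\title{Exceptional collections with any number of blocks\\ over Del Pezzo surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We classify complete $m$-block exceptional collections over Del Pezzo surfaces, for every $m$, up to the action of the $m$-string braid group. The differences of sheaves lying in a common block span a sublattice of the Grothendieck group. Two collections are related by block mutations if and only if these sublattices coincide, and the sublattices that occur are exactly the primitive root lattices of type $A$ consisting of classes of rank and degree zero. The extreme values of $m$ correspond to the theorems of Karpov--Nogin and Kuleshov--Orlov. We deduce the list of possible block lengths and a formula for the number of orbits up to twisting. The proof uses periods of rational elliptic surfaces.
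\end{abstract}

\sect{Introduction}

An ordered collection of sheaves is {\it exceptional\/} if each member has only scalar endomorphisms and no higher self-extensions, and all Ext groups from a later member to an earlier one vanish. It is {\it complete\/} if it generates the derived category, and it is a {\it block\/} if the Ext groups between distinct members vanish in both directions. An {\it $m$-block collection\/} is an exceptional collection divided into $m$ consecutive nonempty blocks. The order inside a block is disregarded, and blocks need not be maximal. The braid group $B(m)$ acts on such collections by mutations of whole blocks.

Over a Del Pezzo surface, a complete collection has $n=12-K^2$ members, and $3\le m\le n$. The orbits of $B(m)$ are known at the two ends of this range. For $m=n$, Kuleshov and Orlov \cite{KO} proved that there is one orbit. For $m=3$, Karpov and Nogin \cite{KN} showed that the lengths $\alpha,\beta,\gamma$ and the ranks $x,y,z$ of the blocks satisfy one of fourteen Markov-type equations
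$$\alpha x^2+\beta y^2+\gamma z^2=\sqrt{K^2\alpha\beta\gamma}\,xyz.$$
By descent on the solutions they proved that the collections belonging to one equation are related by mutations, twists and the Weyl group, and they counted the orbits up to twisting.

The same equations reappeared in the degenerations studied by Hacking and Prokhorov \cite{HP}, and block collections have been applied to birational geometry \cite{AB,ESS}. Lin and Zhang \cite{LZ} proved that any surface with a complete 3-block collection is rational. For four and five blocks, necessary Diophantine conditions were derived in \cite{BH,HHSS}. The closest recent results are those of Bousseau \cite{Bou} and of Nordskova and Van den Bergh \cite{NV}. They connect all geometric helices by quiver mutations and elementary operations, and \cite{NV} lists the minimal block-complete very strong collections. Those mutations act on individual sheaves and break blocks apart. To our knowledge, the orbits of $B(m)$ for $3<m<n$ have not been determined.

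We determine them for all $m$. For a block collection $\tau$ over $S$, let $A(\tau)\subset{\rm K}_0(S)$ be spanned by the differences $[E]-[E']$, where $E$ and $E'$ lie in a common block. Call a subgroup $A\subset{\rm K}_0(S)$ {\it admissible\/} if its elements have rank and degree zero, ${\rm K}_0(S)/A$ is torsion-free, and $A$ with the Euler form is a (possibly empty) orthogonal sum of root lattices $A_k$.

\pt{Main theorem.}{\it Let $S$ be any Del Pezzo surface and $m$ any positive integer. The map $\tau\mapsto A(\tau)$ induces a bijection between the $B(m)$-orbits of complete $m$-block collections over $S$ and the admissible lattices of rank $n-m$.}

\medskip
The orbits are described exactly, without passing to a quotient by twists or by the Weyl group.

In Sec.~1, the Markov-type equation is replaced by a relation in ${\rm SL}_2(\ZZ)$. In Sec.~2, we show that this relation is the monodromy of an algebraic elliptic surface with one singular fibre for each block and one at infinity. In Sec.~3, we prove injectivity: the surfaces with a given lattice $A$ are parametrized by a connected open subset of an affine space of periods. Surjectivity is proved in Sec.~4. In Sec.~5, we count the orbits up to twisting. In contrast to the case $m=3$, there are fourteen sets of block lengths for which the Weyl group is not transitive on them. Sec.~6 treats weak Del Pezzo surfaces.

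The correspondence between exceptional collections and vanishing cycles of elliptic surfaces comes from mirror symmetry \cite{AKO}; its lattice form is developed by Harder and Thompson \cite{HT}. The idea of realizing the affine Weyl group by mutations through the geometry of mirror anticanonical pairs appears in \cite{Bou}. The proof of Proposition 2.2 is in the spirit of Edmonds' theorem on branched coverings \cite{Ed} and of the description of elliptic surfaces by graphs (see \cite{De}).

\sect{1. Preliminaries}

\pt{1.1. Notation.}The ground field is $\CC$. The Del Pezzo surface $S$ is either $\PP^1\times\PP^1$ or the blow-up $X_r$ of the plane at $r\le8$ points; in the latter case $\ell_0,\dots,\ell_r$ is the usual basis of $\Pic S$. Put $d=K^2$, $n=12-d$, and $\Lambda={\rm K}_0(S)$. Let $\chi$ be the Euler form and $\delta$ the class of a point, so that $\chi(x,\delta)=\chi(\delta,x)=\rk x$. Define
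$$\psi\colon\Lambda\to\ZZ^2,\qquad \psi(x)=(\rk x,\,-K\cdot c_1(x)),\qquad\Lambda_0=\ker\psi .$$
If $\langle\ ,\ \rangle$ is the determinant on $\ZZ^2$, the Riemann--Roch theorem gives
$$\chi(x,y)-\chi(y,x)=\langle\psi x,\psi y\rangle,\eqno(1)$$
and $\chi(x,y)=-c_1(x)\cdot c_1(y)$ for classes of rank zero.

Let $Q=K^\perp\subset\Pic S$. The map $x\mapsto(c_1(x),\chi(\OO,x))$ identifies $\Lambda_0$ with $Q\oplus\ZZ$. On $\Lambda_0$ the form $\chi$ is symmetric and positive semidefinite, with radical $\ZZ\delta$. A {\it root\/} is an element $x\in\Lambda_0$ with $\chi(x,x)=2$.

The group $W$ of isometries of $\Pic S$ fixing $K$ is generated by the reflections in $(-2)$-vectors of $Q$. For $r=3,\dots,8$, the lattice $Q$ is, up to sign, $A_1+A_2$, $A_4$, $D_5$, $E_6$, $E_7$, $E_8$ \cite[Sec.~8.2]{Do}. The group $\hW=\Pic S\rtimes W$ acts on $\Lambda$ by isometries: $\Pic S$ acts by twists, and $W$ acts on $c_1$ and preserves $\rk$ and $\chi(\OO,\cdot)$. The twist by $L$ takes $x\in\Lambda_0$ to $x+(L\cdot c_1(x))\delta$.

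\pt{1.2. Exceptional sheaves.}We use the following known facts.

(a) An exceptional sheaf $E$ is determined by its class. The vector $\psi(E)$ is primitive, and either $\rk E>0$ or $\psi(E)=(0,1)$. The function $\psi$ is constant on a block \cite[1.3, 1.6]{KN}.

(b) The left mutation of adjacent blocks $(\mathcal E,\mathcal F)$ replaces each $F\in\mathcal F$ by a sheaf of class $\pm\big([F]-\sum_{E\in\mathcal E}\chi(E,F)[E]\big)$, with a sign independent of $F$ \cite[2.2]{KN}.

(c) The group $\hW$ acts on complete block collections, compatibly with its action on $\Lambda$ and with mutations \cite[5.2, 5.3]{KN}.

(d) Any two complete exceptional collections are related by mutations of individual sheaves \cite[7.7]{KO}.

\pt{1.3. Block bases.}A {\it block basis\/} is a basis of $\Lambda$ divided into nonempty sets $(B_1,\dots,B_m)$ such that $\psi$ takes a single primitive value $v_i$ on $B_i$ and, for $e\in B_i$, $e'\in B_j$,
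$$\chi(e,e')=\begin{cases}1,&e=e',\\ 0,&i\ge j,\ e\ne e',\\ \langle v_i,v_j\rangle,&i<j.\end{cases}\eqno(2)$$
The last line follows from the second by (1). Put $\alpha_i=|B_i|$. The unordered set of lengths $\alpha_i$ is the {\it structure\/} of the basis. A {\it mutation\/} replaces $(B_i,B_{i+1})$ by $(B',B_i)$, where
$$B'=\Big\{e'-\langle v_i,v_{i+1}\rangle\sum_{e\in B_i}e\ :\ e'\in B_{i+1}\Big\}.\eqno(3)$$
Block bases are {\it equivalent\/} if they are related by mutations, their inverses, and changes of sign of whole blocks. By 1.2(a),(b), a complete block collection gives a block basis, and {\it two collections lie in one orbit if and only if their bases are equivalent}.

The {\it lattice\/} of a block basis is spanned by the differences of elements of a common block. It is admissible, of type $A_{\alpha_1-1}+\dots+A_{\alpha_m-1}$ and rank $n-m$. By (3), equivalent bases have the same lattice. So the map in the main theorem is well defined.

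\pt{1.4. Lemma.}{\it Let $S=X_r$, $r\ge1$, and let $g$ be an isometry of $(\Lambda,\chi)$ fixing $\delta$. Then $g\in\hW$. If $g$ is the identity on $\Lambda_0$, it is the twist by a multiple of $K$.}

\pf This is known (cf.\ \cite[Sec.~4.3]{NV}); we recall the argument. The map $g$ preserves $\rk=\chi(\cdot,\delta)$. It commutes with the twist by $K$, which is characterized by $\chi(x,y)=\chi(y,x\otimes K)$. The classes of rank zero modulo $\delta$ form $\Pic S$, and $K$ is the image of $x\otimes K-x$ for any $x$ of rank one. Hence $g$ acts on $\Pic S$ by an element of $W$.

After multiplying by an element of $\hW$, we may assume that this action is trivial and that $g[\OO]=[\OO]+c\delta$. Then $1=1+2c$, so $c=0$. For $x$ of rank zero, $gx-x\in\ZZ\delta$ and $\chi(\OO,gx-x)=0$, so $gx=x$. This proves the first assertion. An element of $\hW$ trivial on $\Lambda_0$ has trivial $W$-component, and is the twist by a class orthogonal to $Q$. Such a class lies in $\ZZ K$, since $K$ is primitive.

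\pt{1.5. Proposition.}{\it Put $T_v(w)=w-\langle v,w\rangle v$ and $v_\infty=(0,1)$. For every block basis,
$$T_{v_1}^{\alpha_1}\cdots T_{v_m}^{\alpha_m}\,T_{v_\infty}^{\,d}=1.\eqno(4)$$
Moreover, the basis is equivalent to its twist by $K$.}

\pf List the basis block by block as $e_1,\dots,e_n$, and put $t_a(x)=x-\langle\psi e_a,\psi x\rangle e_a$. Then $y=t_1\cdots t_nx$ equals $x-\sum c_ae_a$, where, by (1),
$$c_a=\chi(e_a,x)-\chi(x,e_a)-\sum_{b>a}c_b\chi(e_a,e_b).$$
Thus $\chi(e_a,y)=\chi(x,e_a)$ for all $a$, that is, $y=x\otimes K$. Since $\psi(x\otimes K)=T_{v_\infty}^{-d}\psi(x)$, we get (4). The same identity shows that moving $B_m$ to the front by mutations gives $(B_m\otimes K,B_1,\dots,B_{m-1})$. Repeating this $m$ times proves the last assertion.

\smallskip
For $m=3$, taking the trace of $T_{v_1}^{\alpha_1}T_{v_2}^{\alpha_2}T_{v_3}^{\alpha_3}$ gives the Markov-type equation for the numbers $\langle v_i,v_j\rangle$; cf.\ \cite[3.3]{KN}.

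\pt{1.6. Lemma.}{\it Let $Z$ be a smooth rational surface with an integral curve $C\in|{-K_Z}|$, $C^2>0$. Let $c\in\Pic Z$ satisfy $c^2=-2$ and $c\cdot C=0$. Then $\OO(c)|_C$ is trivial if and only if $c$ or $-c$ is effective. In this case the effective divisor is disjoint from $C$.}

\pf Since $C$ is nef and $C^2>0$, an effective divisor orthogonal to $C$ is disjoint from it. Suppose that neither $c$ nor $-c$ is effective. Then $h^0(K_Z+c)=h^2(K_Z+c)=0$, and Riemann--Roch gives $h^1(K_Z+c)=0$. The sequence $0\to\OO(K_Z+c)\to\OO(c)\to\OO(c)|_C\to0$ shows that $\OO(c)|_C$ has no sections.

\sect{2. Block bases and elliptic surfaces}

\pt{2.1. Distinguished bases.}Let $Y\to\PP^1$ be a relatively minimal rational elliptic surface with a section, whose fibre $D$ over $\infty$ has type $I_d$. Put $U=Y\setminus D$, and let $f\colon U\to\CC$ be the projection. Take $t_0>0$ so large that all critical values lie in $|t|<t_0$, and put
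$$F=f^{-1}(t_0),\qquad M=H_2(U,F),\qquad M_0=\ker\big(\partial\colon M\to H_1(F)\big)=H_2(U)/\ZZ[F].$$
Represent classes by relative cycles over the disc $|t|\le t_0$. The {\it Seifert form\/} on $M$ is $\chi(x,y)=-x\cdot y^+$, where $y^+$ is obtained from $y$ by moving the fibre $F$ slightly along the circle $|t|=t_0$. On $M_0$ it is minus the intersection form.

Suppose that $Y$ is {\it semistable}, i.e., the singular fibres of $f$ have types $I_{\alpha_1},\dots,I_{\alpha_m}$. Join $t_0$ to the critical values by simple paths in the disc meeting only at $t_0$. Over the $i$th path there are $\alpha_i$ Lefschetz thimbles, one for each node. Orient them so that they have the same boundary $v_i\in H_1(F)$, and denote their set by $B_i$. The thimbles form a basis $(B_1,\dots,B_m)$ of $M$, which we call {\it distinguished}.

We fix three conventions. The sign of the intersection form $\langle\ ,\ \rangle$ on $H_1(F)$ is such that the local monodromies are $T_{v_i}^{\alpha_i}$. The paths are numbered so that the monodromy along the circle is $T_{v_1}^{\alpha_1}\cdots T_{v_m}^{\alpha_m}$. The direction of the displacement is such that the displaced $j$th path can be kept off the $i$th one for $i>j$.

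By the Picard--Lefschetz formula, an elementary change of paths acts by (3). Any two systems of paths are related by such changes and isotopy. So {\it the distinguished bases form exactly one equivalence class}.

Every distinguished basis satisfies (2). Indeed, in the local model $f=z_1^2+z_2^2$ a thimble and its displacement are $\RR^2$ and $e^{i\varepsilon}\RR^2$, which meet with index $-1$. This gives the first line. In the second line the cycles are disjoint. The second line for the mutated basis (3) gives the third line for $j=i+1$. Finally, any two blocks can be made adjacent, without changing them, by mutating the blocks between them.

The vanishing cycles of a fibre $I_{\alpha_i}$ cut $F$ into $\alpha_i$ annuli. A component of the singular fibre is homologous to an annulus capped by two thimbles. Hence the components of reducible fibres have classes $e-e'$ in $M$, with $e,e'$ in a common block, and {\it these classes span the lattice of any distinguished basis}.

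\medskip
To produce such surfaces, let $\HH$ be the upper half-plane, $\Gamma={\rm PSL}_2(\ZZ)$, and $J\colon\HH\to\CC$ the modular function with critical values $0$ and $1$.

\pt{2.2. Proposition.}{\it Let $\Sigma$ be an oriented $2$-sphere and $P\subset\Sigma$ a nonempty finite set. Let $\rho\colon\pi_1(\Sigma\setminus P)\to\Gamma$ take a small positive loop about each $p\in P$ to a conjugate of $w\mapsto w+\alpha_p$, where $\alpha_p>0$. Then there exist a complex structure on $\Sigma$, compatible with the orientation, and a $\rho$-equivariant holomorphic map $h$ from the universal cover of $\Sigma\setminus P$ to $\HH$, such that $J\circ h$ has a pole of order $\alpha_p$ at each $p$.}

\pf It suffices to find a continuous equivariant $h$ such that $J\circ h$ extends to an orientation-preserving branched covering $\Sigma\to\PP^1$, with value $\infty$ and local degree $\alpha_p$ at $p$. The complex structure is then pulled back from $\PP^1$. We use induction on $|P|$ and consider two cases.

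\smallskip
(i) {\it Some simple closed curve with trivial monodromy has points of $P$ on both sides.} Then $(\Sigma,P,\rho)$ is the connected sum, at base points $x_1,x_2$, of two triples $(\Sigma_i,P_i,\rho_i)$ with fewer punctures. Let $h_1,h_2$ be given by induction. Since $J\circ h_i\colon\Sigma_i\setminus P_i\to\CC$ is proper, $h_i$ induces a proper nonconstant holomorphic map to $\HH/{\rm im}\,\rho_i$. Hence $h_i$ is surjective.

Choose $w\in\HH$ such that $J(w)$ differs from $0$, $1$ and the critical values of both $J\circ h_i$. Dragging $x_i$ along a path by an isotopy, we may assume that $h_i$ takes the chosen lift of $x_i$ to $w$. Take a short segment through $w$, slit the two spheres along its preimages through $x_1$ and $x_2$, and glue crosswise. The result is the connected sum. The maps $h_i$ glue to the required map, with two new branch points at the ends of the slit.

\smallskip
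(ii) {\it There is no such curve.} The $\Gamma$-translates of the imaginary axis, called {\it edges}, divide $\HH$ into ideal triangles. The stabilizer of a triangle is $\ZZ/3$. Only the identity preserves both an edge and each of its sides.

Equivariant maps are sections of a flat bundle with contractible fibre $\HH$. So there is a smooth equivariant map $g$ which near each $p$ has the standard form $\frac{\alpha_p}{2\pi i}\log u$, up to $\Gamma$, in a positively oriented coordinate $u$. Make $g$ transverse to the edges. Their preimage in $\Sigma\setminus P$ consists of finitely many circles and arcs, with $\alpha_p$ ends of arcs at $p$.

The monodromy along a circle preserves an edge and its sides, so it is trivial. By assumption the circle bounds a disc without punctures, and hence without arcs. The boundary of a slightly larger disc is mapped into one open triangle, and we can redefine $g$ on that disc to take values in this triangle. In this way we remove all circles.

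Cut $\Sigma$ along the arcs. Each piece $R$ is a compact planar surface, and its $j$th boundary circle has $c_j\ge1$ corners coming from $P$. A lift of the interior of $R$ is mapped into one triangle $\Delta$. Identify $\Delta$, together with its sides and vertices, with the closed unit disc, preserving orientation and so that $\ZZ/3$ acts by rotations.

Orient an arc as part of $\partial R$. Since $g$ preserves orientation near both ends of the arc, its image runs from the initial to the terminal vertex of a side of $\Delta$. Replace $g$ on each arc by a homeomorphism onto that side with the same ends. At a corner the map passes to the next side of $\Delta$. Thus on the $j$th boundary circle we obtain a multivalued map to the unit circle, whose argument $\theta_j$ strictly increases and gains $2\pi c_j/3$ in one turn. Since $R$ is planar, the monodromy on $R$ is determined by its boundary values $e^{2\pi ic_j/3}$, and $3$ divides $\sum c_j$.

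We extend these boundary values anew. For distinct $a_j\in\CC$ and large $N$, put
$$q(u)=\prod_j(u-a_j)^{-c_j},\qquad R'=\{u\in\PP^1:|q(u)|\le N\}.$$
Then $R'$ is a sphere with one hole about each $a_j$. The only zero of $q$ is at $\infty$, and its order is divisible by $3$. So $\frac12(q/N)^{1/3}$ is locally single-valued on $R'$ and has the required monodromy. Its argument $\theta'_j$ on the $j$th boundary circle also strictly increases and gains $2\pi c_j/3$. Identify $R'$, preserving orientation, with the complement of a collar of $\partial R$ in $R$. Define $h$ on $R'$ by this function, and on the $j$th collar $S^1\times[0,1]$ by
$$h=\tfrac{1+s}2\exp\big(i((1-s)\theta'_j+s\theta_j)\big),\qquad 0\le s\le1.$$
On the collar this is an orientation-preserving local homeomorphism.

The maps so defined on the pieces agree along the arcs, and the two sides of an arc go to adjacent triangles. Hence $h$ is a local homeomorphism there too. Exactly $\alpha_p$ corners meet at $p$, so $J\circ h$ has local degree $\alpha_p$ at $p$. The proposition is proved.

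\pt{2.3. Corollary.}{\it For every block basis of $\Lambda$ there exist a semistable surface $Y$ as in\/ {\rm 2.1} and an isometry $M\to\Lambda$ taking a distinguished basis to the given one.}

\pf By (4), there is a local system with fibre $\ZZ^2$ on a sphere with $m+1$ punctures, whose monodromies along a system of paths are $T_{v_1}^{\alpha_1},\dots,T_{v_m}^{\alpha_m},T_{v_\infty}^d$. All $T_v$ with $v$ primitive are conjugate in ${\rm SL}_2(\ZZ)$, and in a suitable basis of $\ZZ^2$ they act on $\HH$ as conjugates of $w\mapsto w+1$. Apply 2.2, and put the last puncture at $\infty$.

The local system is a homological invariant belonging to the meromorphic function $J\circ h$. By Kodaira's theorem \cite[V.11.1]{BHPV}, there is a relatively minimal elliptic surface $Y$ with a section having these functional and homological invariants. Its singular fibres are $I_{\alpha_1},\dots,I_{\alpha_m},I_d$. Its Euler number is $n+d=12$, so it is rational. The monodromies show that the form on $H_1(F)=\ZZ^2$ normalized in 2.1 is the determinant, and that the vanishing cycles are $\pm v_i$. Orient the thimbles accordingly. Both bases then have the Gram matrix (2).

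\sect{3. Collections with the same lattice}

In 3.1--3.6 we assume that $S=X_r$ with $2\le r\le8$, so $d=9-r$.

\pt{3.1. A family of elliptic surfaces.}Fix a nodal plane cubic $C$ and an order of its two branches at the node; this order amounts to a generator of $H_1(C)$. Taking a flex as origin, identify the smooth locus of $C$ with $\Pic^0C=\CC^*$. For $z\in\CC^r$, blow up the points $e^{2\pi iz_1},\dots,e^{2\pi iz_r}$ successively on the strict transforms of $C$. We get a surface $Z_z$ with an anticanonical curve, again denoted by $C$, such that $C^2=d$.

Next blow up, $d-1$ times, the point over the node on the first branch of the strict transform of $C$. The reduced preimage of $C$ is an anticanonical cycle $D'$ with $d$ components. The bundle $\OO(D')|_{D'}$ has degree $1$ on one component and $0$ on the others, so it is $\OO(p)$ for a unique smooth point $p$. Blow up $p$, and let $Y_z$ be the resulting surface and $D$ the strict transform of $D'$. Then $\OO(D)|_D$ is trivial and $H^1(\OO_{Y_z})=0$. So $|D|$ is an elliptic pencil with fibre $D$ of type $I_d$, and the last exceptional curve is a section.

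{\it Every pair $(Y,D)$ as in\/ {\rm 2.1} is isomorphic to some $(Y_z,D)$.} Indeed, contract a section and then $d-1$ consecutive components of $D$, starting with the one that meets the section. We get a surface of degree $d\le7$ with an irreducible nodal anticanonical curve. It is a weak Del Pezzo surface, hence an iterated blow-up of the plane \cite[Sec.~8.1]{Do}. The centres are smooth points of a nodal cubic and of its strict transforms, and all nodal cubics with ordered branches are projectively equivalent.

The surfaces $Y_z$ form a smooth family over $\CC^r$, and the functions $f_z\colon U_z\to\CC$ can be chosen holomorphic in $z$. The critical values of $f_z$ are the roots of the discriminant of the Weierstrass model. This is a polynomial of degree exactly $n$, whose coefficients are locally holomorphic in $z$. In particular the critical values are locally bounded. By Ehresmann's theorem, the groups $H_2(U_z,F)$ with their Seifert forms make up a local system on $\CC^r$. It is trivial, and we denote its fibre by $M$. If $Y_z$ is semistable, let $\BB_z$ be the set of its distinguished bases of $M$.

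\pt{3.2. Periods.}We recall the following from \cite[Sec.~3, Proposition 3.12]{Fr}. Let $D^\perp\subset\Pic Y_z$ be the orthogonal complement of the components of $D$. There is an exact sequence
$$0\to\ZZ\gamma\to H_2(U_z)\to D^\perp\to0,$$
where $\gamma$ is a small torus at a node of $D$, oriented by the chosen generator of $H_1(D)=H_1(C)$. Let $\Omega$ be the $2$-form with simple poles along $D$ such that $\int_\gamma\Omega=1$. For $x\in H_2(U_z)$, the restriction to $D$ of the line bundle with class $x$ is $\exp(2\pi i\int_x\Omega)\in\CC^*=\Pic^0D$.

Integration defines $\omega_z\colon M_0\to\CC$. Pull-back gives $D^\perp=K_{Z_z}^\perp\oplus\ZZ[F]$ and $\Pic^0C=\Pic^0D$. So $M_0/\ZZ\gamma=K_{Z_z}^\perp$ and, if $\bar x$ denotes the image of $x\in M_0$ in this lattice,
$$\exp(2\pi i\,\omega_z(x))=\OO(\bar x)|_C.\eqno(5)$$
For $\bar x=\sum_{j=0}^ra_j\ell_j$, it follows that $\omega_z(x)-\sum_{j=1}^ra_jz_j$ is an integer, independent of $z$ by continuity. The numbers $a_1,\dots,a_r$ are coordinates on $K_{Z_z}^\perp\otimes\CC$. Hence {\it $z\mapsto\omega_z$ is an affine bijection from $\CC^r$ onto the space of homomorphisms $\omega\colon M_0\to\CC$ with $\omega(\gamma)=1$.}

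By 2.3 and 3.1, $M$ is isometric to $\Lambda$. An isometry takes $M_0$ to $\Lambda_0$, since these are the kernels of the skew parts of the forms. It therefore takes $\gamma$ to $\pm\delta$ and distinguished bases to block bases. Changing its sign if necessary, we may assume that $\gamma\mapsto\delta$. In particular, 1.4 and 1.5 apply to $M$.

\pt{3.3. Lemma.}{\it Let $A_z\subset M_0$ be spanned by the components of the fibres of $f_z$, and let $s(z)$ be the number of singular fibres of $f_z$.}

(a) {\it $A_z$ is spanned by the roots $x$ with $\omega_z(x)=0$.}

(b) {\it $s(z)+\rk A_z\le n$, with equality if and only if $Y_z$ is semistable.}

\pf (a) Irreducible fibres have class zero. Components of reducible fibres are roots, and $\Omega$ vanishes on them. Conversely, let $x$ be a root with $\omega_z(x)=0$. By (5) and 1.6, one of $\pm\bar x$ is a sum of curves disjoint from $C$. These lift to compact curves in $U_z$, which lie in fibres. So $x\in A_z+k\gamma$ for some $k$, and applying $\omega_z$ gives $k=0$.

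(b) By Zariski's lemma, $s(z)+\rk A_z$ is the total number of components of the singular fibres. The Euler number of a singular fibre is at least its number of components, with equality exactly for the types $I_\alpha$. These Euler numbers add up to $n$.

\pt{3.4. Proposition.}{\it If $Y_z$ and $Y_{z'}$ are semistable and $A_z=A_{z'}$, then $\BB_z=\BB_{z'}$.}

\pf Put $A=A_z$ and $m=n-\rk A$, and consider the affine space $L=\{y\in\CC^r:\omega_y(A)=0\}$. For $y\in L$ we have $A\subset A_y$ by 3.3(a). By 3.3(b), $s(y)\le m$, and $Y_y$ is semistable if $s(y)=m$.

The condition that the discriminant has fewer than $m$ distinct roots is closed and analytic. Hence $L^\circ=\{y\in L:s(y)=m\}$ is the complement of a closed analytic subset of $L$. It contains $z$ and $z'$, and is therefore nonempty and connected. Over $L^\circ$ the $m$ critical values move without collisions and all critical points are nondegenerate. So paths and thimbles can be carried along, and $\BB_y$ is locally constant on $L^\circ$.

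\pt{3.5. Proposition.}{\it Let $g$ be an isometry of $M$ fixing $\gamma$. Suppose that $\omega_z=\omega_{z'}\circ g$ and that $Y_{z'}$ is semistable. Then $Y_z$ is semistable and $g\BB_z=\BB_{z'}$.}

\pf We use the following case of the weak Torelli theorem of Gross, Hacking and Keel \cite[Theorem 1.8, Remark 1.10]{GHK}. Let $(Z,C)$ and $(Z',C')$ be rational surfaces with irreducible nodal anticanonical curves of positive square, with ordered branches. Let $\mu\colon\Pic Z\to\Pic Z'$ be an isometry taking $[C]$ to $[C']$ and commuting with the restriction maps from $C^\perp$ and $C'^\perp$ to $\CC^*$. Then there is a product $u$ of reflections in $(-2)$-curves of $Z$ such that $\mu u$ is induced by an isomorphism of the pairs preserving the order of the branches.

By 1.4, $g$ acts on $M_0/\ZZ\gamma$ as a product of reflections in $(-2)$-vectors. This product extends to an isometry $\mu\colon\Pic Z_z\to\Pic Z_{z'}$ preserving the canonical class. By (5), the theorem applies to $\mu$. The resulting isomorphism lifts to an isomorphism $Y_z\to Y_{z'}$, so $Y_z$ is semistable. It preserves $D$ and covers an affine map of the base $\CC$. Moving the base point back to the positive real axis outside a large disc, we obtain an isometry $g'$ of $M$ which induces $\mu u$ on $M_0/\ZZ\gamma$ and satisfies
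$$g'\gamma=\gamma,\qquad\omega_z=\omega_{z'}\circ g',\qquad g'\BB_z=\BB_{z'}.$$

Fix $B\in\BB_z$. A $(-2)$-curve of $Z_z$ lifts to a component of a fibre of $f_z$, so by 2.1 its class is $e-e'$ for two elements of a block of $B$. By (2), the transposition of $e$ and $e'$ is an isometry of $M$, and it acts on $M_0$ as the reflection in $e-e'$. It preserves $B$, $\gamma$ and $\omega_z$. Let $\tilde u$ be a product of such transpositions inducing $u^{-1}$.

The isometry $k=g^{-1}g'\tilde u$ is trivial on $M_0/\ZZ\gamma$ and preserves $\omega_z$. Since $\omega_z(\gamma)=1$, it is trivial on $M_0$. By 1.4 and 1.5, $kB$ is equivalent to $B$. Hence $gB$ is equivalent to $gkB=g'B\in\BB_{z'}$, as required.

\pt{3.6. Theorem.}{\it Two block bases of\/ ${\rm K}_0(X_r)$, $2\le r\le8$, with the same lattice are equivalent.}

\pf By 2.3, 3.1 and 3.2, the bases lie in $\phi\BB_z$ and $\phi'\BB_{z'}$, where $Y_z,Y_{z'}$ are semistable and $\phi,\phi'\colon M\to\Lambda$ are isometries taking $\gamma$ to $\delta$. Put $g=\phi'^{-1}\phi$. The hypothesis says that $gA_z=A_{z'}$. By 3.2, there is a point $y$ with $\omega_y=\omega_{z'}\circ g$. By 3.5, $Y_y$ is semistable and $g\BB_y=\BB_{z'}$. Then $A_y=g^{-1}A_{z'}=A_z$, and 3.4 gives $\BB_y=\BB_z$. Therefore $\phi\BB_z=\phi'g\BB_y=\phi'\BB_{z'}$, and this set is one equivalence class.

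\pt{3.7. Corollary.}{\it Over any Del Pezzo surface, complete block collections with the same lattice lie in one orbit of the braid group.}

\pf By 3.6 and 1.3, only $\PP^2$, $X_1$ and $\PP^1\times\PP^1$ remain. If the lattice is zero, use 1.2(d). There are no roots over $\PP^2$ and $X_1$. Over the quadric a nonzero lattice means $m=3$, and by \cite[5.7]{KN} each orbit contains a twist $\tau_0(a,b)$ of
$$\tau_0=\big(\OO;\ \OO(1,0),\OO(0,1);\ \OO(1,1)\big).$$
By the formula for twists in 1.1, the lattice of $\tau_0(a,b)$ determines $a-b$. The right mutation of the middle block of $\tau_0$ gives $(\OO;\,\OO(1,1);\,\OO(1,2),\OO(2,1))$. Moving $\OO$ to the end then gives $\tau_0(1,1)$. So the orbit depends only on $a-b$.

\sect{4. Existence of collections}

A {\it subdivision\/} of a block collection is obtained by splitting its blocks into smaller ones. Over $X_r$, $r\ge1$, Orlov's blow-up formula \cite{Or} gives the complete 4-block collection
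$$\sigma_r=\big(\OO_{\ell_r}(\ell_r),\dots,\OO_{\ell_1}(\ell_1);\ \OO;\ \OO(\ell_0);\ \OO(2\ell_0)\big).$$

\pt{4.1. Proposition.}{\it Every admissible lattice $A$ is the lattice of a complete block collection.}

\pf For $A=0$, take any complete collection with blocks of length one. Over $X_2$ and the quadric, $Q$ has only one pair of $(-2)$-vectors, and the nonzero admissible lattices are the twists of $A(\sigma_2)$ and $A(\tau_0)$ respectively. Let $S=X_r$ with $r\ge3$.

Regard $x\in\Lambda_0$ as the affine function $b\mapsto\chi(\OO,x)+c_1(x)\cdot b$ on $Q\otimes\RR$. The roots form the affine root system of $Q$. Since $\Pic S$ is unimodular, it maps onto $Q^*$, so $\hW$ acts through the extended affine Weyl group $Q^*\rtimes W$. We use the standard properties of this group \cite[Ch.~VI, \S2]{Bo}.

As $A$ is definite, it projects injectively to $Q$. So its common zeros form a nonempty affine subspace. Since $A$ is primitive, it consists of all elements of $\Lambda_0$ vanishing at a general point $b$ of this subspace. By 1.2(c), we may move $b$ into the closed fundamental alcove. The roots vanishing at $b$ are then generated by the simple affine roots vanishing at $b$. Thus $A$ is spanned by a subdiagram $I$ of the extended Dynkin diagram, all of whose components have type $A$.

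Include $I$ in a maximal subdiagram $I'$ with this property. For $r=3,4$, one obtains $I'$ by deleting one vertex from each component. For $r=5$, one deletes either an inner vertex or one end vertex on each side. For $r=6,7,8$, one deletes the branch vertex or one of its neighbours. The possible types, and the corresponding structures, are as follows.
\begin{center}\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c|l|l|}\hline
Surface&Type of $I'$&Structure\\\hline
$X_3$&$A_1+A_2$&$(1,2,3)$\\
$X_4$&$A_4$&$(1,1,5)$\\
$X_5$&$2A_1+A_3$;\ \ $A_4$&$(2,2,4)$; $(1,1,1,5)$\\
$X_6$&$3A_2$;\ \ $A_1+A_5$&$(3,3,3)$; $(1,2,6)$\\
$X_7$&$A_7$;\ \ $A_1+2A_3$;\ \ $A_2+A_5$&$(1,1,8)$; $(2,4,4)$; $(1,3,6)$\\
$X_8$&$A_8$;\ \ $A_1+A_7$;\ \ $A_1+A_2+A_5$;\ \ $2A_4$&$(1,1,9)$; $(1,2,8)$; $(2,3,6)$; $(1,5,5)$\\\hline
\end{tabular}\end{center}
The subdiagrams of each listed type are permuted transitively by the stabilizer $Q^*/Q$ of the alcove. Indeed, this group rotates the components for $r=3,4$; for $r=5$ its generator permutes the four ends cyclically and exchanges the inner vertices; it rotates the arms for $r=6$, and exchanges the long arms for $r=7$. For $r=8$ each type occurs once.

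Every listed structure is realized by a complete collection: $(1,1,1,5)$ by $\sigma_5$, and the others by \cite[4.2]{KN}. Applying the preceding argument to its lattice, we find a $\hW$-translate $\tau$ of this collection whose lattice is spanned by $I'$. Each element of $I$ is a root of $A(\tau)$, hence a difference of two members of a block. Join such members by an edge, and split the blocks of $\tau$ into the connected components of the resulting graph. This subdivision has lattice $A$.

\smallskip
Together, 3.7 and 4.1 prove the main theorem. They also give a normal form.

\pt{4.2. Corollary.}{\it Every complete block collection is obtained by block mutations from a subdivision of a complete $3$-block collection or, over $X_1$, $X_2$ and $X_5$ only, from a subdivision of a $\hW$-translate of $\sigma_r$. For $r\ge3$, the structures that occur over $X_r$ are exactly the refinements of the partitions in the table above.}

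\sect{5. The action of the Weyl group and the number of orbits}

In this section $S=X_r$, $r\ge3$. Over the other surfaces, each structure that occurs has one orbit up to twisting, by 3.7 and the beginning of the proof of 4.1.

Call a sublattice $P\subset Q$ {\it parabolic\/} if it is spanned by a $W$-translate of a set of simple roots. Fix a partition $\alpha=(\alpha_1,\dots,\alpha_m)$ of $n$. For a parabolic $P$ of rank $n-m$, let $\nu_\alpha(P)$ be the number of subdiagrams of type $A_{\alpha_1-1}+\dots+A_{\alpha_m-1}$ in the extended Dynkin diagram of $P$.

\pt{5.1. Theorem.}(a) {\it Up to twisting, the number of $B(m)$-orbits of complete collections with structure $\alpha$ is
$$N(\alpha)=\frac1{\alpha_1!\cdots\alpha_m!}\sum_P\frac{\nu_\alpha(P)\,|W(P)|}{|P^*/P|},\eqno(6)$$
the sum being taken over all parabolic sublattices of rank $n-m$.}

(b) {\it The orbits of $W$ on these $N(\alpha)$ classes correspond bijectively to the $W$-conjugacy classes of those $P$ for which $\nu_\alpha(P)\ne0$.}

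\pf By the main theorem, we must count admissible lattices $A$ of the given type. The saturation $P$ of the image of $A$ in $Q$ is the intersection of $Q$ with a subspace spanned by roots, so it is parabolic. It is unchanged by twisting.

Fix $P$. As in 4.1, $A$ consists of all elements of $P\oplus\ZZ$ vanishing at a unique point $b\in P\otimes\RR$. This point is a vertex of an alcove of $P$, and the roots vanishing at it have the given type. Conversely, the roots vanishing at such a vertex span a primitive lattice. Indeed, at most one component of $P$ is not of type $A$. In a component of type $A$, a twist moves any vertex to the origin. For the remaining component $P_1$, the simple affine roots form a basis of $P_1\oplus\ZZ$.

Since $P$ is primitive in $\Pic S$, twists act as all translations by $P^*$. Put $G=P^*/P$. The orbits of $P^*\rtimes W(P)$ on our vertices correspond to the orbits of $G$ on the $\nu_\alpha(P)$ such vertices of the fundamental alcove. The stabilizer of a vertex $b$ has order $|G_b|\prod\alpha_i!$, so its orbit splits into $|W(P)|/(|G_b|\prod\alpha_i!)$ classes modulo $P^*$. The sum of $1/|G_b|$ over the $G$-orbits is $\nu_\alpha(P)/|G|$. This proves (a).

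For (b) it suffices that $G$ is transitive on these $\nu_\alpha(P)$ vertices. This is clear for components of type $A$, and was checked in 4.1 for $D_5,E_6,E_7,E_8$. The extended diagrams of $D_4$ and $D_6$ have exactly one vertex whose complement is of type $A$, and that of $D_7$ has none. The theorem is proved.

\pt{5.2. Corollary.}{\it Complete collections with the same structure are related by block mutations, twists and $W$, except for the following fourteen structures, each of which has exactly two classes\/ $($blocks of length one are omitted\/$)$:}
\begin{center}
\begin{tabular}{ll}
$X_3$:&$(2)$;\\
$X_5$:&$(2,2)$, $(4)$;\\
$X_7$:&$(2,2,2)$, $(2,4)$, $(6)$, $(2,2,2,2)$, $(2,2,4)$, $(2,6)$;\\
$X_8$:&$(2,2,2,2)$, $(2,2,4)$, $(4,4)$, $(2,6)$, $(8)$.
\end{tabular}\end{center}

\pf Apply 5.1(b) to the list of conjugacy classes of parabolic subsystems \cite[Sec.~2.3, Appendix A]{GP}. A class is determined by its type, except for $A_1$ in $A_1+A_2$; $2A_1$ and $A_3$ in $D_5$; and $3A_1$, $A_1+A_3$, $A_5$ in $E_7$. Each of these has two classes.

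If $P$ has a component of type $D$ or $E$, the type of $A$ is obtained by replacing $D_4$ by $4A_1$, $D_5$ by $2A_1+A_3$, $D_6$ by $2A_3$, or $E_k$ by a type from the row $X_k$ in 4.1. On each surface the types so obtained are distinct. Those which are also parabolic are $4A_1$, $2A_1+A_3$, $A_1+A_5$ in both $E_7$ and $E_8$, and $2A_3$, $A_7$ in $E_8$.

\pt{5.3. Three and four blocks.}For $m=3$, the only term in (6) is $P=Q$, and we recover the numbers of \cite[5.7]{KN}. For example, $N(1,1,9)=|W(E_8)|/9!=1920$ and $N(3,3,3)=|W(E_6)|/(3\cdot6^3)=80$.

For $m=4$, the lattice $P$ has corank one and is orthogonal to two opposite $W$-translates of fundamental weights. So the number of such $P$ of a given type is $|W|/(2|W(P)|)$ times the number of vertices of the Dynkin diagram with complement of this type. Formula (6) gives the following complete list, where $1235$ stands for the structure $(1,2,3,5)$, and so on.
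\begin{center}\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c|l|}\hline
Surface&Structure: number of orbits up to twisting\\\hline
$X_3$&1113: 1;\quad 1122: 3\\\hline
$X_4$&1114: 5;\quad 1123: 10\\\hline
$X_5$&1115: 16;\quad 1124: 20;\quad 1223: 40;\quad 2222: 15\\\hline
$X_6$&1116: 36;\quad 1125: 216;\quad 1224: 270;\quad 1233: 360\\\hline
$X_7$&1117: 288;\quad 1126: 2016;\quad 1135: 2016;\quad 1144: 630;\\
&1234: 5040;\quad 1333: 2240;\quad 2224: 3780\\\hline
$X_8$&1118: 12960;\quad 1127: 34560;\quad 1136: 80640;\\
&1145: 120960;\quad 1226: 120960;\quad 1235: 241920;\\
&1244: 151200;\quad 2234: 302400;\quad 2333: 268800\\\hline
\end{tabular}\end{center}

\sect{6. Weak Del Pezzo surfaces}

Let $X$ be a smooth projective surface with $-K_X$ nef and big and $K_X^2=9-r\le7$. It is an iterated blow-up of the plane and has a smooth anticanonical curve $C$ \cite[Ch.~8]{Do}. The total transforms $\ell_0,\dots,\ell_r$ identify ${\rm K}_0(X)$ with ${\rm K}_0(X_r)$. We consider collections of objects of $D^b(X)$. Such objects need not be determined by their classes, so the uniqueness statement below is only numerical.

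\pt{6.1. Theorem.}{\it After shifts of its members, a complete block collection over $X$ gives a block basis, and two such bases with the same lattice are equivalent. A lattice $A$ occurs if and only if it is admissible and $c_1(x)$ is not effective for any root $x\in A$.}

\pf Serre duality gives a triangle
$$\RHom(F,E)^*[-2]\to\RHom(E,F)\to\RHom_C(E|_C,F|_C),$$
where the restrictions are derived. For $E=F$ exceptional, it shows that $E|_C$ has only scalar endomorphisms. So after a shift $E|_C$ is a simple sheaf on the elliptic curve $C$. Its rank and degree form the vector $\psi(E)$, which is primitive by \cite{At}. We shift all exceptional objects in this way.

Let $(E,F)$ be an exceptional pair with $\chi(E,F)=0$. Then $\psi(E)=\psi(F)$ by (1), and the triangle gives $\RHom(E,F)=\RHom_C(E|_C,F|_C)$. Simple sheaves on $C$ of the same rank and degree are isomorphic if their determinants agree, and orthogonal otherwise \cite{At}. By 1.6, $(E,F)$ is therefore a block if and only if neither of $\pm(c_1(E)-c_1(F))$ is effective. Together with 3.6, this proves everything except existence.

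Let $A$ satisfy the condition. By 4.1, it is the lattice of a complete collection $\tau$ over $X_r$. By 1.2(d), $\tau$ is obtained from $\sigma_r$ by mutations of individual sheaves. The formula for $\sigma_r$ also defines a complete exceptional collection over $X$ \cite{Or}, with the same classes. Apply the same mutations in $D^b(X)$. After shifts we obtain a complete exceptional collection with the classes of $\tau$. By the criterion just proved, the members corresponding to a block of $\tau$ form a block.

\renewcommand{\refname}{\centerline{\large REFERENCES}}
\end{document}
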